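\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\PRAM}{\textsf{PRAM}\xspace}
\newcommand{\softO}{\widetilde{O}}
\newcommand{\pos}{\operatorname{pos}}

\title{Round-Optimal Massively Parallel Algorithms for Huffman Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huffman coding is a classical problem of data compression: the characters of a text of length $n$ must receive prefix-free binary codewords that make the encoded text as short as possible. In the massively parallel computation (\MPC) model, the best previous algorithm, due to Seddighin and Seddighin, takes $O(\epsilon^{-3}\log\log n)$ rounds with $\softO(n^\epsilon)$ memory per machine. We reduce the number of rounds to $O(1/\epsilon)$. More generally, we show that with $s=o(n)$ words per machine the round complexity is $\Theta(\log_s n)$, the same as for sorting. Our algorithm is deterministic, and for $s\ge\log^3 n$ it uses $O(n)$ total memory and $O(n\log n)$ total computation.

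The method extends to length-limited codes and to inputs given as a list of $m$ frequencies. With $m^\epsilon$ words per machine, it takes constantly many rounds even if the frequencies have $\Theta(m^{\epsilon/3})$ bits. Some bound on the frequencies is needed: under the one cycle vs.\ two cycles conjecture, frequencies of $\Theta(\sqrt m)$ bits cannot be handled in $o(\log\log m)$ rounds with $m^\epsilon$ bits per machine, for any $\epsilon<1/2$.
\end{abstract}

\section{Introduction}

Huffman coding~\cite{huffman} is a basic problem of algorithm design and a component of many compression formats. The input is a text of length $n$ with $m$ distinct characters. We must give every character a binary codeword, none of them a prefix of another, so that the encoded text has the fewest bits.

Huffman's algorithm keeps a collection of weighted trees, initially one leaf per character, and joins the two lightest until one tree is left. The depth of a leaf in this tree is the length of its codeword. The algorithm is fast on one processor, but each join can depend on the previous one, and this makes it difficult to parallelize. On the \PRAM, there are polylogarithmic-time algorithms with at least quadratic work~\cite{teng,atallah}, and more economical algorithms whose time is polynomial in $m$~\cite{lp} or at least the height of the tree~\cite{milidiu,berman}.

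We study the problem in the massively parallel computation (\MPC) model~\cite{ksv}, an abstraction of systems such as MapReduce and Spark. The input is spread over machines that can each store only a small part of it. They alternate between local computation and rounds of communication. The main cost is the number of rounds, followed by the total memory and the total computation.

In this work we determine the round complexity of Huffman coding in this model. We first recall the earlier approaches, all of which are from the paper of Seddighin and Seddighin~\cite{ss}.

\paragraph{Direct Approaches.}
A text has only $O(\sqrt n)$ distinct frequency values, so one machine with $O(\sqrt n)$ memory can simulate Huffman's algorithm. With less memory, one can perform all joins among weights in $[2^r,2^{r+1})$ at once, for $r=0,1,2,\ldots$ in turn. This takes $\Theta(\log n)$ rounds.

\paragraph{The Bounded-Ratio Approach.}
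The main algorithm of~\cite{ss} processes the frequencies from small to large, in batches of ratio $n^{\Theta(\epsilon)}$. Inside a batch it combines $\Theta(\log n)$ dynamic programming tables along a binary tree. This gives $O(\epsilon^{-3}\log\log n)$ rounds with $\softO(n^\epsilon)$ memory per machine. To our knowledge, no better bound was known. The same authors have since studied the dynamic version of the problem~\cite{ssdyn}, where they also divide the frequencies into bands by size.

\paragraph{Our Approach.}
We divide the frequencies by \emph{mantissa} instead of by size. Thus $3$, $6$ and $12$ are placed next to each other, and one machine may see frequencies of every magnitude. We show that an optimal code is a shortest path in a graph with $O(m)$ edges, and that the mantissa order cuts this graph along sets of only $O(\log n)$ vertices. Each machine can therefore summarize its share in $O(\log^2 n)$ words. After sorting, the algorithm needs only a constant number of passes up and down a tree of machines.

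It is also natural to take the $m$ frequencies themselves as the input, with $n$ denoting their sum. Here the algorithm of~\cite{ss} uses $O_\epsilon((1+\log n/\log m)\log\log m)$ rounds and $\softO(m^{1+\epsilon})$ total memory. Ours uses $O(1/\epsilon)$ rounds and $O(m)$ total memory whenever $\log n\le m^{\epsilon/3}$. We also give a conditional lower bound for much longer frequencies.

\section{Preliminaries}

Let $T$ be a text of length $n$ with $m\ge2$ distinct characters. We number the characters so that their frequencies satisfy $f_1\le\cdots\le f_m$, breaking ties by name, and write $S(k)=f_1+\cdots+f_k$. Logarithms are to base two, and $[k]=\{1,\ldots,k\}$.

A vector $h$ of $m$ nonnegative integers is \emph{feasible} if $\sum_i2^{-h_i}\le1$, and \emph{tight} if equality holds. The feasible vectors are exactly the length vectors of prefix-free binary codes~\cite{kraft,mcmillan}. The \emph{cost} of $h$ is $\sum_if_ih_i$, and $\mu=\mu(T)$ is the least cost of a feasible vector. Under a \emph{length limit} $L\ge\log m$, feasibility also requires $h_i\le L$ for all $i$. The ordinary problem is the case $L=\infty$. We use the following standard facts.

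\begin{lemma}\label{lem:basic}
For any positive weights and any $L$, every optimal vector is tight. The entries of a tight vector are at most $m-1$. For integer frequencies and $L=\infty$, the entries of an optimal vector are at most $2\log n+1$.
\end{lemma}

\begin{proof}
The sum $\sum_i 2^{-h_i}$ is a multiple of $2^{-\max_ih_i}$. If it is less than one, a largest entry can be decreased. A tight vector gives a full binary tree with $m$ leaves, whose height is at most $m-1$. In an optimal tree with no length limit, a node weighs no more than the sibling of its parent, since otherwise we could swap their subtrees. So a node weighs at most half as much as its grandparent, which gives $2^{\lfloor h_i/2\rfloor}\le n$.
\end{proof}

An \MPC algorithm with \emph{local memory} $s\ge2$ uses machines with $O(s)$ words of $O(\log n)$ bits. Each machine sends and receives $O(s)$ words per round, and a word operation takes unit time. We use Goodrich's sorting algorithm~\cite{goodrich}, which deterministically sorts $N$ records on $O(\lceil N/s\rceil)$ machines in $O(1+\log_sN)$ rounds with $O(N\log N)$ total computation. On $p$ machines, a tree of fan-in $\lceil s^{1/3}\rceil$ computes sums, minima, prefix sums and broadcasts in $O(1+\log_sp)$ rounds. It does so even for vectors with $O(s^{1/3})$ entries.

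\section{Our Results and Techniques}

Our main result gives the round complexity for every sublinear size of the local memory.

\begin{theorem}\label{thm:main}
For every $2\le s\le n$, there is a deterministic \MPC algorithm with local memory $s$ that receives a text $T$ of length $n$ and computes $\mu(T)$ and an optimal code in $O(\log_sn)$ rounds. If $s\ge\log^3n$, its total memory is $O(n)$ and its total computation is $O(n\log n)$; otherwise both are polynomial in $n$.

For $s=o(n)$, every \MPC algorithm that computes $\mu(T)$ needs $\Omega(\log_sn)$ rounds, even if it is randomized and has arbitrarily many machines.
\end{theorem}

For $s=n^\epsilon$, this is $\Theta(1/\epsilon)$ rounds. The upper bound rests on the following theorem for frequency input. Table~\ref{tab:compare} compares both with~\cite{ss}.

\begin{theorem}\label{thm:freq}
Given $m$ positive integer frequencies with sum $n$, in any order, and local memory $s\ge\log^3n$, the value $\mu$ and an optimal code can be computed deterministically in $O(1+\log_sm)$ rounds with $O(m)$ total memory and $O(m\log n)$ total computation.
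\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllll@{}}
\toprule
Input & Algorithm & Rounds & Local memory & Total memory\\
\midrule
Text & \cite[Theorem 3.1]{ss} & $O(\epsilon^{-3}\log\log n)$ & $\softO(n^\epsilon)$ & $\softO(n)$\\
Text & \textbf{Theorem~\ref{thm:main}} & $O(1/\epsilon)$ & $O(n^\epsilon)$ & $O(n)$\\
\midrule
Frequencies & \cite[Theorem 7.1]{ss} & $O\bigl(\epsilon^{-3}(1+\frac{\log n}{\log m})\log\log m\bigr)$ & $\softO(m^\epsilon)$ & $\softO(m^{1+\epsilon})$\\
Frequencies & \textbf{Theorem~\ref{thm:freq}} & $O(1/\epsilon)$ if $\log n\le m^{\epsilon/3}$ & $O(m^\epsilon)$ & $O(m)$\\
\bottomrule
\end{tabular}
\caption{\MPC algorithms for Huffman coding.}
\label{tab:compare}
\end{table}

We start from a known description of a code tree as a path~\cite{atallah,lp}. Let $a_d$ be the number of internal nodes of depth at least $d$. Then $2a_{d-1}-a_d$ leaves have depth at least $d$, and in an optimal tree they carry the smallest frequencies. The cost of the tree is therefore $\sum_dS(2a_{d-1}-a_d)$. So $\mu$ is the distance from $m-1$ to $0$ in a graph where the edge $a\to b$ has length $S(2a-b)$. This graph has $\Theta(m^2)$ edges. Our algorithm consists of two subtasks.

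\begin{itemize}
\item \textbf{Narrow-Graph Construction.} Select $O(m)$ of these edges that include a shortest path. Distribute them so that any interval of machines shares only $O(\log n)$ vertices with the remaining machines.
\item \textbf{Shortest Paths in Narrow Graphs.} Find a shortest path in a graph that is distributed in this way.
\end{itemize}

\subsection{Narrow-Graph Construction}

We give the intuition here and the proofs in Section~\ref{sec:graph}. Let $F(t)$ be the number of frequencies that are at most $t$. In a Huffman tree, the number of internal nodes of weight at most $t$ is about half the number of all nodes of weight at most $t/2$. Unrolling this relation estimates the former number by
\[
X(t)=\tfrac12F(t/2)+\tfrac14F(t/4)+\tfrac18F(t/8)+\cdots .
\]
We prove that this estimate has error less than one: there is an optimal path on which every edge $a\to b$ has a threshold $t$ with $2a-b=F(t)$ and $|b-X(t)|<1$. It follows that $|a-X(2t)|<1$ as well.

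The proof is an exchange argument in the coin formulation of Larmore and Hirschberg~\cite{lh}. The idea of comparing an optimal set of coins with a greedy prefix in order of density comes from~\cite[Section 6.1]{ss}. That paper uses one prefix for all depths and obtains an error bound that is exponential in the range of depths. We let each depth choose its own prefix, and this is what brings the error below one.

Now place the thresholds on a spiral that makes one turn each time $t$ doubles. A ray from the center consists of the thresholds with a given mantissa. It meets $O(\log n)$ turns, and each of our edges runs along a ray, from $2t$ to $t$. Hence two rays separate the sector between them from the rest of the graph, using $O(\log n)$ vertices.

\subsection{Shortest Paths in Narrow Graphs}

A path may enter and leave a sector many times, but always through its boundary. We can therefore replace the sector by the table of distances between its boundary vertices. One machine can combine the tables of $s^{1/3}$ adjacent sectors into a table of the same size for their union. Distance tables on separators are a standard tool in parallel shortest-path algorithms~\cite{cohen}, and related compression steps are used in \MPC algorithms for planar graphs~\cite{holm,changzheng}. Section~\ref{sec:paths} proves the version we need.

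\subsection{Application to Length-Limited Codes}

The same two subtasks handle a length limit. In this case the boundaries have $O(L)$ vertices, whatever the size of the frequencies (Section~\ref{sec:limited}).

\begin{theorem}\label{thm:limited}
Given $m$ positive integer frequencies, a limit $L\ge\log m$, and local memory $s\ge L^3$, an optimal code among those with codewords of at most $L$ bits can be computed deterministically in $O(1+\log_sm)$ rounds with $O(mL)$ total memory and $O(mL^2)$ total computation.
\end{theorem}

\subsection{Long Frequencies}

One would like a constant number of rounds for all frequencies, however long. To pose this question in the standard model, where words have logarithmic length in the input size, we count memory in bits. Theorem~\ref{thm:freq} gives $O(1/\epsilon)$ rounds with $O(m^\epsilon)$ bits per machine when $\log n\le m^{\epsilon/4}$. We show that the restriction on $n$ cannot be dropped, assuming the usual hardness conjecture for \MPC~\cite{yv,ns}.

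\begin{conjecture}[One cycle vs.\ two cycles]\label{conj:cycles}
For every constant $\delta>0$, no \MPC algorithm with $O(N^{1-\delta})$ memory per machine and polynomially many machines distinguishes one cycle on $N$ vertices from two cycles on $N/2$ vertices each in $o(\log N)$ rounds, with error probability at most $1/3$.
\end{conjecture}

\begin{theorem}\label{thm:hard}
Assume Conjecture~\ref{conj:cycles} and fix $0<\epsilon<1/2$. No \MPC algorithm with $O(m^\epsilon)$ bits per machine and polynomially many machines computes $\mu$, or an optimal length vector, in $o(\log\log m)$ rounds for all lists of $m$ frequencies with $\log n\le3\sqrt m$.
\end{theorem}

In this theorem a frequency written in binary occupies several machines. The theorem also holds if every frequency is given by a description of $O(\log^2m)$ bits, as a sum of three terms of the form $\alpha2^r$. The proof, in Section~\ref{sec:lower}, makes an optimal code follow $\Theta(\log m)$ pointers in an arbitrary table.

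Some gaps remain. For long frequencies, repeated $(\min,+)$ squaring gives $O(\log m)$ rounds, and we do not know where the truth lies between $\log\log m$ and $\log m$. Theorem~\ref{thm:hard} does not cover a model in which one word holds an arbitrarily long frequency. Finally, we do not know whether the total memory in Theorem~\ref{thm:main} can be made linear for $s<\log^3n$.

\section{Narrow-Graph Construction}\label{sec:graph}

We first relate codes to coins and prove the proximity bound. Both steps work for every limit $L$, finite or infinite. We then define the graph for $L=\infty$ and build it in the \MPC model.

\subsection{Coins and profiles}

For every $i\in[m]$ and every integer $1\le d\le L$, create a \emph{coin} $(i,d)$ of \emph{level} $d$, \emph{width} $2^{-d}$ and \emph{cost} $f_i$. The width and the cost of a set of coins are the sums over its members. The next lemma is due to Larmore and Hirschberg~\cite{lh}, and it holds for arbitrary positive costs.

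\begin{lemma}\label{lem:coins}
If $h$ is tight, then $C(h)=\{(i,d):d\le h_i\}$ has width $m-1$ and the same cost as $h$. Conversely, if a finite set $C$ has width $m-1$, then $h_i=|\{d:(i,d)\in C\}|$ defines a feasible vector with the same cost as $C$.
\end{lemma}

\begin{proof}
Any $h_i$ coins with first coordinate $i$ have width at most $1-2^{-h_i}$, with equality for the levels $1,\ldots,h_i$. Both claims follow by summing over $i$.
\end{proof}

A \emph{profile} is a sequence of integers $m-1=a_0,a_1,\ldots,a_k=0$ with $k\le L$ such that $n_d=2a_{d-1}-a_d$ lies in $\{0,\ldots,m\}$ for every $d\in[k]$. Its \emph{cost} is $\sum_dS(n_d)$. The sum $\sum_dn_d2^{-d}$ telescopes to $m-1$. Applying Lemma~\ref{lem:coins} to the coins $(i,d)$ with $i\le n_d$ shows that
\begin{equation}\label{eq:lengths}
h_i=|\{d:n_d\ge i\}|
\end{equation}
is a feasible vector with the same cost as the profile.

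\subsection{Local proximity}

The \emph{density} of the coin $(i,d)$ is $f_i2^d$. Order the coins by density, breaking ties by $i$. Every coin has finitely many predecessors. A \emph{cut} is a finite initial segment $\theta$ of this order. Let $F_d(\theta)$ be the number of its coins of level $d$; these are the coins $(i,d)$ with $i\le F_d(\theta)$. Define
\[
X_d(\theta)=\sum_{e>d}2^{d-e}F_e(\theta).
\]
This is the width of the coins of $\theta$ with level greater than $d$, in units of $2^{-d}$. Lemma~\ref{lem:proximity} is the structural fact behind all our algorithms.

\begin{lemma}\label{lem:proximity}
There is a profile $a_0>a_1>\cdots>a_k$ whose cost is the optimal code cost and which has the following property. For every $d\in[k]$, some cut $\theta$ satisfies
\[
F_d(\theta)=n_d\qquad\text{and}\qquad|X_d(\theta)-a_d|<1.
\]
\end{lemma}

\begin{proof}
We first remove ties. Put $g_i=(1+i\zeta)f_i$ for a small $\zeta>0$. There are finitely many tight vectors, so for small $\zeta$ every vector that is optimal for $g$ is optimal for $f$. The ratios of unequal densities are bounded away from one, so for small $\zeta$ the value $g_i2^d$ is strictly increasing along the coin order.

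Let $h$ be optimal for $g$, and let $C=C(h)$. By Lemma~\ref{lem:coins}, $C$ has the least $g$-cost among all finite sets of width $m-1$. The $g$-cost of a coin is its width times $g_i2^d$. Hence:
\begin{itemize}
\item[$(\ast)$] No nonempty subset of $C$ has the same width as a set of coins outside $C$ that all precede every coin of the subset.
\end{itemize}

Since $g$ is strictly increasing, $h_1\ge\cdots\ge h_m$. Let $k=h_1$ and $n_d=|\{i:h_i\ge d\}|$. The coins of level $d$ in $C$ are then those with $i\le n_d$. Set $a_d=\sum_{e>d}2^{d-e}n_e$. We have $a_0=m-1$, $a_k=0$ and $a_d=2a_{d-1}-n_d$, so these numbers are integers and form a profile of optimal cost. For $d\in[k]$ we have $a_d<n_d$, because $n_d>0$ and the sequence $(n_e)$ is nonincreasing and eventually zero. Thus $a_{d-1}=(n_d+a_d)/2>a_d$.

Fix $d\in[k]$, and call a coin \emph{deep} if its level exceeds $d$. Any finite set of deep coins of width at least $2^{-d}$ contains a subset of width exactly $2^{-d}$. To see this, add its coins from widest to narrowest. The running total and $2^{-d}$ are both multiples of the next width, so the total cannot jump over $2^{-d}$.

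Let $\theta^-$ be the cut that ends with the coin $(n_d,d)$. We claim that $X_d(\theta^-)<a_d+1$. Otherwise the deep coins of $\theta^-\setminus C$ have width at least $2^{-d}$, so some of them have width exactly $2^{-d}$. They all precede $(n_d,d)\in C$, which contradicts $(\ast)$.

Next we find a cut $\theta^+\supseteq\theta^-$ with $F_d(\theta^+)=n_d$ and $X_d(\theta^+)>a_d-1$. If $n_d=m$, any cut containing $C$ will do. If $n_d<m$, let $\theta^+$ consist of all coins before $(n_d+1,d)$. If $X_d(\theta^+)\le a_d-1$, then some deep coins of $C\setminus\theta^+$ have width exactly $2^{-d}$. They all come after $(n_d+1,d)\notin C$, which again contradicts $(\ast)$.

Finally, grow $\theta^-$ into $\theta^+$ one coin at a time. Throughout, $F_d=n_d$, and each step increases $X_d$ by at most $1/2$. The first of these cuts with $X_d>a_d-1$ therefore also has $X_d<a_d+1$.
\end{proof}

\subsection{The graph}

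For the rest of this section, $L=\infty$. Write $f_i=2^{e_i}\phi_i$ with integer \emph{exponent} $e_i\ge0$ and \emph{mantissa} $\phi_i\in[1,2)$. Let $\pos(i)\in[m]$ be the rank of $(\phi_i,i)$. Pairs are always compared lexicographically. For an integer $r$ and $0\le j\le m$, define
\[
F(r,j)=|\{i:(e_i,\pos(i))\le(r,j)\}|,\qquad X(r,j)=\sum_{k\ge1}2^{-k}F(r-k,j).
\]
The frequencies counted by $F(r,j)$ are the $F(r,j)$ smallest ones. Both functions are nondecreasing in the pair $(r,j)$, and
\begin{equation}\label{eq:rec}
X(0,j)=0,\qquad 2X(r+1,j)=F(r,j)+X(r,j).
\end{equation}

Let $H=\lfloor\log n\rfloor+2$. The graph $G$ has the vertices $0,\ldots,m-1$. For every $0\le r<H$ and $0\le j\le m$, it has an edge $a\to b$ of length $S(F(r,j))$ whenever the vertices $a>b$ satisfy
\begin{equation}\label{eq:edge}
2a-b=F(r,j)\qquad\text{and}\qquad|X(r,j)-b|<1.
\end{equation}
Here $b$ is $\lfloor X(r,j)\rfloor$ or $\lceil X(r,j)\rceil$, and its parity is that of $F(r,j)$. So each pair $(r,j)$ produces at most one edge. An edge produced by several pairs is kept once.

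\begin{example}
Take the frequencies $(4,6,8,9)$, whose mantissa order is $4,8,9,6$. The pairs $(2,4)$, $(3,2)$, $(3,3)$ and $(4,1)$ have $(F,X)$ equal to $(2,0)$, $(3,\frac12)$, $(4,\frac12)$ and $(4,\frac54)$. They produce the edges $1\to0$, $2\to1$, $2\to0$ and $3\to2$, of lengths $10$, $18$, $27$ and $27$. The shortest path is $3\to2\to0$. It has length $54$ and gives every character a codeword of two bits.
\end{example}

\begin{lemma}\label{lem:path}
The distance from $m-1$ to $0$ in $G$ is $\mu$. Every shortest path gives an optimal vector by~\eqref{eq:lengths} and has at most $2H$ edges.
\end{lemma}

\begin{proof}
A path from $m-1$ to $0$ is a profile whose cost is the length of the path. So the distance is at least $\mu$.

For the converse, take the profile of Lemma~\ref{lem:proximity}, a level $d\in[k]$, and its cut $\theta$. The coin order is the order of the keys $(e_i+e,\pos(i))$ of the coins $(i,e)$. The cut is nonempty since $n_d\ge1$; let $(\rho,j)$ be the key of its last coin. Then $F_e(\theta)=F(\rho-e,j)$ for all $e\ge1$. With $r=\rho-d$, we get $F(r,j)=2a_{d-1}-a_d$ and $|X(r,j)-a_d|<1$. Since $F(r,j)\ge1$, we have $r\ge0$. Moreover,
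\[
X(H,0)=\sum_i\bigl(1-2^{e_i+1-H}\bigr)\ge m-n2^{1-H}>m-1\ge a_d+1>X(r,j),
\]
so $r<H$. Hence $a_{d-1}\to a_d$ is an edge, and $G$ has a path of length $\mu$.

Every edge has $2a-b\ge1$, so the number of edges of a path is the entry $h_1$ in~\eqref{eq:lengths}. For a shortest path, Lemma~\ref{lem:basic} bounds this by $2H$.
\end{proof}

We next formalize the sense in which $G$ is narrow.

\begin{definition}\label{def:narrow}
A \emph{$w$-narrow decomposition} of a graph is a sequence of pairs $(B_j,E_j)$, $j=0,\ldots,N$. The sets $E_j$ cover the edges. Each \emph{bag} $B_j$ has at most $w$ vertices and contains the endpoints of the edges in $E_j$. Finally, for every interval $I=[j_0,j_1]$ of indices,
\begin{equation}\label{eq:sep}
B_j\cap B_{j'}\subseteq B_{j_0}\cup B_{j_1}\qquad\text{whenever }j\in I\text{ and }j'\notin I.
\end{equation}
We write $E_I=\bigcup_{j\in I}E_j$.
\end{definition}

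For our graph, let $E_j$ contain the edges produced by the pairs $(r,j)$, $0\le r<H$. Let $B_j$ contain the vertices $v$ with $|X(r,j)-v|<1$ for some $0\le r\le H$.

\begin{lemma}\label{lem:narrow}
These sets form a $(2H+2)$-narrow decomposition of $G$. If $I=[j_0,j_1]$ and $j_1-j_0\le s$, then $|E_I|\le3(s+H)$. Every vertex of $G$ has out-degree at most two.
\end{lemma}

\begin{proof}
Clearly $|B_j|\le2H+2$. If $(r,j)$ produces $a\to b$, then~\eqref{eq:rec} and~\eqref{eq:edge} give
\begin{equation}\label{eq:tail}
|X(r+1,j)-a|=\tfrac12|X(r,j)-b|<\tfrac12.
\end{equation}
So both endpoints lie in $B_j$.

For~\eqref{eq:sep}, suppose that $X(r,j)$ and $X(r',j')$ both lie in $(v-1,v+1)$, where $j\in I$ and $j'\notin I$. If $(r,j)<(r',j')$, then $(r,j_1)$ lies between these two pairs. Otherwise $(r,j_0)$ does. Since $X$ is monotone, $v\in B_{j_1}$ or $v\in B_{j_0}$.

To count edges, let $\Delta F_r=F(r,j_1)-F(r,j_0)$ and $\Delta X_r=X(r,j_1)-X(r,j_0)$. Summing over all integers $r$ gives $\sum_r\Delta F_r=j_1-j_0\le s$. By the definition of $X$, also $\sum_r\Delta X_r\le s$. The edge produced by $(r,j)$ is determined by the triple $(F,\lfloor X\rfloor,\lceil X\rceil)$, whose entries are nondecreasing in $j$. For fixed $r$, this triple changes at most $\Delta F_r+2(\Delta X_r+1)$ times as $j$ runs through $I$. Summing over $0\le r<H$ gives $|E_I|\le3(s+H)$.

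Finally, a pair that produces an edge out of $a$ satisfies $|F+X-2a|<1$. Since $F$ and $X$ are nondecreasing in the same order, two such pairs have $F$-values that differ by at most one. The value of $F$ determines the edge.
\end{proof}

Split $\{0,\ldots,m\}$ into $O(m/s)$ intervals of at most $s$ indices. We call them \emph{sectors} and assign one machine to each.

\begin{lemma}\label{lem:build}
Let $\log^3n\le s\le m$. In $O(\log_sm)$ rounds, with $O(m)$ total memory and $O(mH)$ total computation, the machine of every sector $I=[j_0,j_1]$ can obtain $E_I$ with its edge lengths, the bags $B_{j_0}$ and $B_{j_1}$, and the rank $i$ of every frequency whose position is in $I$.
\end{lemma}

\begin{proof}
Sort the frequencies by mantissa, then exponent, then name. This determines $\pos$, and each frequency is sent to the machine of its sector. Each machine counts and sums its frequencies separately for every exponent. These are vectors with $O(H)=O(s^{1/3})$ entries, so we can compute their prefix sums and totals across machines. From them, each machine obtains $F(r,j_0)$ and $S(F(r,j_0))$ for all $0\le r<H$.

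The machine now steps through $j\in I$. Each step updates one value of $F$ and one value of $S$, and recomputes $X(0,j),\ldots,X(H,j)$ by~\eqref{eq:rec}. These numbers are multiples of $2^{-H}$ and are less than $m$, so each fits in a word. For each $r$, the machine records the edge produced by $(r,j)$ if it differs from the last edge recorded for that $r$. A step takes $O(H)$ time. By the count in the proof of Lemma~\ref{lem:narrow}, only $O(s)$ edges are recorded. The rank of a frequency is $i=F(e_i,\pos(i))$, which is seen along the way.
\end{proof}

\section{Shortest Paths in Narrow Graphs}\label{sec:paths}

We now solve the second subtask. In this section $G$ is any directed acyclic graph with a source $x$ and a target $y$ reachable from $x$. We assume that path lengths fit in a word and that comparing the names of vertices gives a topological order.

\begin{lemma}\label{lem:shortest}
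Suppose that $G$ has a $w$-narrow decomposition with $w=O(s^{1/3})$, and that its indices are split into $p$ intervals, one per machine. Suppose also that the machine of $I=[j_0,j_1]$ holds $B_{j_0}$, $B_{j_1}$ and $E_I$, and that $|E_I|=O(s)$. Then the edges of a shortest path from $x$ to $y$ can be found in $O(1+\log_sp)$ rounds with $O(ps)$ total memory and $O(ps(w+\log s))$ total computation.
\end{lemma}

\begin{proof}
For any interval $I=[j_0,j_1]$, let $G_I$ be the graph with edge set $E_I$. Its \emph{terminals} are $\partial I=B_{j_0}\cup B_{j_1}\cup\{x,y\}$. The \emph{summary} of $I$ is a graph on $\partial I$. It has an edge $u\to v$ whenever $v\ne u$ is reachable from $u$ in $G_I$, and the length of this edge is their distance in $G_I$. A summary has $O(w^2)$ edges.

Suppose that $I$ is split into intervals $I_1,\ldots,I_k$, and let $U$ be the union of their summaries. We claim that distances between vertices of $\partial I$ are the same in $U$ as in $G_I$. Every edge of $U$ stands for a path of $G_I$, so distances in $U$ are not smaller. Conversely, take a path of $G_I$ between two vertices of $\partial I$. Assign each of its edges to one part $I_c$ that contains it, and cut the path into maximal runs assigned to the same part. An endpoint $z$ of a run assigned to $I_c$ lies in $B_j$ for some $j\in I_c$. Unless $z\in\{x,y\}$, it also lies in a bag $B_{j'}$ such that $j'$ belongs to another part or is an end of $I$. Then $j'$ is outside $I_c$ or is an end of $I_c$, so $z\in\partial I_c$ by~\eqref{eq:sep}. Each run can thus be replaced by an edge of $U$ that is no longer than the run. This proves the claim.

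Place the $p$ intervals at the leaves of a tree of fan-in $k=\lceil s^{1/3}\rceil$, with one machine per node. The tree has $O(p)$ nodes and height $O(1+\log_sp)$. A leaf holds $O(s)$ edges, and an internal node receives $O(kw^2)=O(s)$ edges from its children. Each node sorts its vertices and computes distances from each of its $O(w)$ terminals by dynamic programming, in $O(s(w+\log s))$ time. It then sends its summary to its parent. The root obtains the distance from $x$ to $y$.

To recover the path, the root computes a shortest path in the graph that it holds. It sends each edge of this path to the child whose summary supplied it. Each child expands the edges that it receives into shortest paths of its own graph, and we continue down to the leaves. At every stage the edges form a walk from $x$ to $y$ that follows the topological order, so they have distinct tails. Each node therefore receives $O(w)$ edges and expands them in $O(sw)$ time. The leaves end up with the edges of a shortest path of $G$.
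\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

We now combine the two subtasks. This section computes $\mu$ and an optimal length vector, and Section~\ref{sec:codewords} supplies the codewords. We treat frequency input first.

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
If $s>m$, one machine runs Huffman's algorithm. Otherwise, build $G$ by Lemma~\ref{lem:build}. Its edges go from larger to smaller vertices, and its path lengths are at most $mn$. By Lemma~\ref{lem:narrow}, we can apply Lemma~\ref{lem:shortest} with $w=2H+2$ and $p=O(m/s)$. This takes $O(\log_sm)$ rounds, $O(m)$ total memory and $O(m(H+\log s))=O(m\log n)$ total computation.

By Lemma~\ref{lem:path}, the resulting path has length $\mu$ and at most $2H$ edges. We gather the numbers $n_d=2a_{d-1}-a_d$ and broadcast them. Every frequency knows its rank $i$ and evaluates~\eqref{eq:lengths} in $O(H)$ time.
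\end{proof}

For a text, we must also count the frequencies and cover the case of very small machines.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Sorting the text and taking prefix sums gives the frequencies in $O(\log_sn)$ rounds, with $O(n)$ total memory and $O(n\log n)$ total computation. If $s\ge\log^3n$, we finish with Theorem~\ref{thm:freq}.

Now let $s<\log^3n$, and allow polynomially many machines. In $O(\log_sn)$ rounds we can make polynomially many copies of a word, or take the sum, minimum or maximum of polynomially many words. A constant number of such steps computes $\pos$, all values $F(r,j)$, $S(F(r,j))$ and $X(r,j)$, and the at most two edges out of each vertex of $G$.

Add a loop of length zero at vertex $0$. A string in $\{0,1\}^{2H}$ describes a walk from $m-1$, where each bit selects the smallest or the largest out-neighbor. We discard walks that reach a vertex without out-edges or do not end at $0$. There are $O(n^2)$ strings, and by Lemma~\ref{lem:path} one of them describes a shortest path.

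Split each string into $O(\sqrt H)$ pieces of $O(\sqrt H)$ bits. For every string, piece and starting vertex, make a private copy of $G$, with one vertex per machine. Let one token follow the piece in that copy and add up the edge lengths. No two tokens meet, so this takes $O(\sqrt H)$ rounds. One further token per string then chains the results for its pieces, in another $O(\sqrt H)$ rounds. We select the best string and retrace its tokens to obtain the path. The lengths~\eqref{eq:lengths} are sums of $O(H)$ terms. Since $\log s=O(\log\log n)$, we have $\sqrt H=O(\log_sn)$, which completes the proof.
\end{proof}

\section{Recovering the Codewords}\label{sec:codewords}

We use the canonical code~\cite{sk}, as does~\cite[Section 8]{ss}. The lengths~\eqref{eq:lengths} satisfy $h_1\ge\cdots\ge h_m$, so
\[
\kappa_i=\sum_{i'>i}2^{h_i-h_{i'}}
\]
is an integer. Character $i$ receives $\kappa_i$, written with $h_i$ binary digits. The intervals $[\kappa_i2^{-h_i},(\kappa_i+1)2^{-h_i})$ are disjoint subsets of $[0,1)$, so the code is prefix-free. Each codeword fits in a word, by Lemma~\ref{lem:basic}.

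When $s\ge\log^3n$, no further communication is needed. The number of characters with $h_i\ge d$ is the $d$-th largest of the broadcast numbers $n_1,\ldots,n_k$. Every machine therefore knows how many codewords have each length, and it computes each of its values $\kappa_i$ in $O(k)$ time. When $s<\log^3n$, we evaluate each $\kappa_i$ as a sum of at most $m$ terms.

\section{Length-Limited Huffman Coding}\label{sec:limited}

With a finite limit, $X_d(\theta)$ is no longer determined by a shifted threshold, because the sum that defines it stops at level $L$. We therefore make the level part of the vertex and cut the graph along the coin order.

\begin{proof}[Proof of Theorem~\ref{thm:limited}]
By Lemma~\ref{lem:basic}, we may assume that $L\le\min\{m,2\log n+1\}$, so all numbers below fit in a word. If $s>mL$, one machine runs Package-Merge~\cite{lh}. Otherwise, let $\theta_0\subset\cdots\subset\theta_{mL}$ be the cuts.

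The vertices are the pairs $(d,a)$ with $0\le d\le L$ and $0\le a\le m-1$. For each $d\in[L]$, the set $E_j$ contains the edge $(d-1,a)\to(d,b)$, of length $S(2a-b)$, whenever
\[
2a-b=F_d(\theta_j)\qquad\text{and}\qquad|X_d(\theta_j)-b|<1.
\]
Every path from $(0,m-1)$ to $(L,0)$ is a profile whose cost is the length of the path. The profile of Lemma~\ref{lem:proximity}, padded with zeros, is such a path: the edges $(d-1,0)\to(d,0)$ come from the empty cut. So a shortest path gives an optimal vector by~\eqref{eq:lengths}.

Let $B_j$ contain the vertices $(d,v)$ with $|X_d(\theta_j)-v|<1$. Since $2X_{d-1}=F_d+X_d$, the calculation~\eqref{eq:tail} shows that $B_j$ contains the endpoints of the edges in $E_j$. Each $X_d(\theta_j)$ is nondecreasing in $j$, so the bags containing a given vertex are consecutive. This implies~\eqref{eq:sep}, and the decomposition is $(2L+2)$-narrow. Adding $s$ coins to a cut increases $\sum_dF_d$ by $s$ and $\sum_dX_d$ by at most $s$. The count in Lemma~\ref{lem:narrow} thus gives $|E_I|\le3(s+L)$ for an interval of $s$ indices.

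To build the graph, sort the frequencies, create the $mL$ coins, and sort the coins. Prefix sums of the count and the cost at each level give $F_d$ and $S(F_d)$ at the first cut of each interval. Each machine then steps through its cuts as in Lemma~\ref{lem:build}, in $O(L)$ time per cut. Finally, apply Lemma~\ref{lem:shortest} with $p=O(mL/s)$ and recover the code as in Sections~\ref{sec:together} and~\ref{sec:codewords}. Since $\log m\le L\le m$, we obtain the stated bounds.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Optimality of the number of rounds}

The lower bound in Theorem~\ref{thm:main} is an application of the degree method of Roughgarden, Vassilvitskii and Wang~\cite{rvw}. We include the short argument in the form that we need.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $N=\lfloor(n-3)/2\rfloor$ and $x\in\{0,1\}^N$. Write $\mathtt b$ for each one of $x$ and $\mathtt a$ for each zero. Append one $\mathtt b$, one $\mathtt c$, and $n-N-2\ge N+1$ copies of $\mathtt a$. An optimal code gives $\mathtt a$ one bit and the other two characters two bits. Hence $\mu(T)=n+2+\sum_ix_i$, which reveals the parity of $x$.

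For some $\bar s=O(s)$, each machine starts with at most $\bar s$ characters and hears from at most $\bar s$ machines per round. Fix the random choices. The \emph{view} of a machine consists of its initial data and all messages that it has received. We claim that after $r$ rounds, every function of a view is a polynomial in $x$ of degree at most $\Delta_r=\bar s(2\bar s+1)^r$. This is clear for $r=0$.

For the inductive step it suffices to consider the indicator of one view. Suppose that this view has $k\le\bar s$ messages in round $r$. Its indicator is the product of the indicator of the previous view, the $k$ indicators that these messages are sent, and the indicator of $Z=k$, where $Z$ is the number of machines that write to this machine in round $r$. The count $Z$ has degree at most $\Delta_{r-1}$ and takes values in $\{0,\ldots,\bar s\}$. So the last factor has degree at most $\bar s\Delta_{r-1}$, and the claim follows.

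Averaging over the random choices gives a polynomial of degree at most $\Delta_r$ that is within $1/3$ of parity on every input. Such a polynomial has degree at least $N$~\cite{mp}. Thus $\bar s(2\bar s+1)^r\ge N$. For $s=o(n)$, this gives $r\ge1$ and $r>\log_{2\bar s+1}N-1$, so $r=\Omega(\log_sn)$.
\end{proof}

\subsection{Hardness for long frequencies}

We now prove Theorem~\ref{thm:hard}. Let $K$ be a large even integer, and let $\pi$ map $\{0,\ldots,K\}$ to itself with $\pi(0)=0$. Fix a start $\tau_0\in\{0,\ldots,K\}$ and an integer $2\le J\le\log K$, and put $\tau_j=\pi(\tau_{j-1})$. We construct frequencies whose optimal cost reveals $\tau_J$.

The construction has four steps. We encode the pointers in an energy function, turn this function into the cost of a lattice walk, turn the walk into a selection of coins, and turn the coins into frequencies. The use of repeated copies at separated scales follows the spirit of the lower bounds for parametric shortest paths~\cite{carstensen,ms}. The second step is a lattice analogue of the planar linking gadget of Gajjar and Radhakrishnan~\cite{gr}. Throughout, let
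\[
t=2^{J+1}-1,\qquad D=tK,\qquad \Lambda=2^{\lceil\log(32D^2)\rceil},\qquad P=\Lambda^{J+2}.
\]

\paragraph{From pointers to an energy.}
For $k\in[t]$, let $\nu(k)\in\{0,\ldots,J\}$ be the exponent of the largest power of two dividing $k$. If $\nu(k)=j\ge1$, put $k^\pm=k\pm2^{j-1}$. For $y\in\{0,\ldots,K\}^t$, write $p_k=y_1+\cdots+y_{k-1}$ and define
\begin{align*}
\Phi_0&=\sum_{\nu(k)=0}\bigl(y_k^2-2\tau_0y_k\bigr),\\
\Phi_j&=\sum_{\nu(k)=j}\bigl(y_k^2+2\pi(y_{k^-})\,p_{k^-}-2\pi(y_{k^+})\,p_{k^+}\bigr)\qquad(1\le j\le J),\\
\Phi_{J+1}&=y_{2^J}.
\end{align*}
The \emph{energy} is $\Phi=\sum_{j=0}^{J+1}\Lambda^{J+1-j}\Phi_j$, and $\Phi^*$ denotes its minimum. One can think of $y_k$ as the length of a spring. Once the springs $k^-$ and $k^+$ have length $\tau_{j-1}$, they pull on the two ends of spring $k$ with a force proportional to $\pi(\tau_{j-1})$.

\begin{lemma}\label{lem:energy}
We have $\Phi^*\equiv\tau_J\pmod\Lambda$.
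\end{lemma}

\begin{proof}
Each $\Phi_j$ is an integer of absolute value at most $5D^2$. By the choice of $\Lambda$, minimizing $\Phi$ is the same as minimizing $(\Phi_0,\ldots,\Phi_{J+1})$ lexicographically. We show by induction on $j\le J$ that the minimizers of $(\Phi_0,\ldots,\Phi_j)$ are exactly the vectors with $y_k=\tau_{\nu(k)}$ for all $k$ with $\nu(k)\le j$.

The case $j=0$ is clear. For $j\ge1$, restrict attention to the minimizers of $(\Phi_0,\ldots,\Phi_{j-1})$, and let $\nu(k)=j$. Then $\pi(y_{k^-})=\pi(y_{k^+})=\tau_j$. Every index $i\ne k$ with $k^-\le i<k^+$ has $\nu(i)<j$, so $p_{k^+}-p_{k^-}$ equals $y_k$ plus a constant. The term of $k$ in $\Phi_j$ is therefore $(y_k-\tau_j)^2$ plus a constant. This completes the induction. At the minimum we have $\Phi_{J+1}=\tau_J$, and all other terms of $\Phi$ are multiples of $\Lambda$.
\end{proof}

Every index $k$ with $\nu(k)=j<J$ equals $i^-$ or $i^+$ for exactly one index $i$ with $\nu(i)=j+1$. We can therefore regroup the energy as $\Phi=\sum_kA_k(p_k,y_k)$, where, for $j=\nu(k)$,
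\[
A_k(p,y)=\Lambda^{J+1-j}\bigl(y^2-\alpha_ky\bigr)+\Lambda^{J-j}\beta_k(p,y).
\]
Here $\alpha_k=2\tau_0$ if $j=0$, and $\alpha_k=0$ otherwise. Also, $\beta_k(p,y)=\pm2p\pi(y)$ if $j<J$, with a sign that depends only on $k$, and $\beta_k(p,y)=y$ if $j=J$. We have $A_k(p,0)=0$, and $|\beta_k(p,y)|\le2D^2$ for all $|p|\le D$.

\paragraph{From the energy to a walk.}
A \emph{walk} is a vector $x\in\{0,1\}^{2D}$ with exactly $D$ ones. Put $z_\ell=x_1+\cdots+x_{\ell-1}$. The \emph{cost} of the walk is $\sum_\ell x_\ell\,c_\ell(z_\ell)$, with the following step costs for $0\le z\le D$. For $\ell>D$, let $c_\ell(z)=0$. For $\ell=(k-1)K+q$ with $k\in[t]$ and $q\in[K]$, let
\[
c_\ell(z)=A_k(z-q+1,q)-A_k(z-q+1,q-1).
\]
Since $|c_\ell(z)|\le3K\Lambda^{J+1}$, we have
\begin{equation}\label{eq:small}
\sum_\ell\max_z|c_\ell(z)|\le3KD\Lambda^{J+1}<P/4.
\end{equation}

\begin{lemma}\label{lem:walk}
The least cost of a walk is $\Phi^*$.
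\end{lemma}

\begin{proof}
Divide the first $D$ entries of a walk into $t$ groups of $K$ entries, and let $y_k$ be the number of ones in group $k$. Every $y\in\{0,\ldots,K\}^t$ arises, since the last $D$ entries can supply the missing ones at no cost.

Fix $y$. The $i$-th one of group $k$ has $z_\ell=p_k+i-1$, wherever it is placed. If it occupies place $q\ge i$ of the group, its cost is $\Lambda^{J+1-j}(2q-1-\alpha_k)$, up to an error of at most $4D^2\Lambda^{J-j}$, where $j=\nu(k)$. Since $2\Lambda>8D^2$, the place $q=i$ is the cheapest. So it is best to put the ones first in each group. The $i$-th one then costs $A_k(p_k,i)-A_k(p_k,i-1)$, and the total telescopes to $\sum_kA_k(p_k,y_k)=\Phi(y)$.
\end{proof}

\paragraph{From the walk to a selection of coins.}
Let $R=4D$. Let $h_0$ be the least integer with $2^{h_0-1}\ge D+2$, and put $Q=2^{h_0-1}+D$. Then $Q$ is even and $2D+2\le Q\le3D+4$. Set $Q_d=Q$ for $1\le d<R$ and $Q_R=2Q$. A \emph{selection} is an integer vector $(u_1,\ldots,u_R)$ with
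\[
0\le u_d\le Q_d\qquad\text{and}\qquad\sum_{d=1}^Ru_d2^{-d}=2D.
\]
Its \emph{cost} is $\sum_d\Psi_d(u_d)$, where
\[
\Psi_d(u)=2^{R+1-d}P\,(u^2+du)+\gamma_d(u)
\]
and
\[
\gamma_d(u)=\begin{cases}
c_\ell(z)&\text{if }d=2\ell-1\text{ and }u=2(D-z)+1\text{ with }z\in\{0,\ldots,D\},\\
P&\text{if $d$ is even and $u$ is odd},\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:selection}
Selections exist, and their least cost is congruent to $\Phi^*$ modulo $P$.
\end{lemma}

\begin{proof}
Given a selection, put $b_0=2D$, $b_d=2b_{d-1}-u_d$ and $\sigma_d=b_{d-1}-b_d$. These are integers, $b_R=0$, and $u_d=b_{d-1}+\sigma_d$. With $V_d=2^{-d}(b_d^2+(d+2)b_d)$, expanding both sides verifies
\[
2^{-d}(u_d^2+du_d)=2^{1-d}\sigma_d(\sigma_d-1)+V_{d-1}-V_d.
\]
Thus the cost of the selection is the constant $2^{R+1}PV_0$, which is a multiple of $P$, plus the \emph{excess}
\[
P\sum_d2^{R+2-d}\sigma_d(\sigma_d-1)+\sum_d\gamma_d(u_d).
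\]

Call the selection \emph{valid} if $\sigma_{2\ell-1}=\sigma_{2\ell}\in\{0,1\}$ for every $\ell\in[2D]$, and denote this common value by $x_\ell$. Then $x$ is a walk, because $\sum_d\sigma_d=2D$. Moreover, $u_{2\ell-1}=2(D-z_\ell)+x_\ell$ and $u_{2\ell}=2(D-z_\ell)$. Conversely, these formulas turn every walk into a valid selection. The excess of a valid selection is the cost of its walk, which is less than $P/4$ by~\eqref{eq:small}.

Now consider an invalid selection. If some $\sigma_d\notin\{0,1\}$, the first sum in the excess contributes at least $8P$. Otherwise, take the first $\ell$ with $\sigma_{2\ell-1}\ne\sigma_{2\ell}$. Then $b_{2\ell-2}$ is even, so $u_{2\ell}=b_{2\ell-2}-\sigma_{2\ell-1}+\sigma_{2\ell}$ is odd and $\gamma_{2\ell}(u_{2\ell})=P$. The only terms that can be negative are the $\gamma_d$ with odd $d$. By~\eqref{eq:small}, the excess is more than $3P/4$ in both cases. Hence the least excess is $\Phi^*$, by Lemma~\ref{lem:walk}.
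\end{proof}

\paragraph{From coins to frequencies.}
For $d\in[R]$ and $k\in[Q_d]$, let $\delta_{d,k}=\Psi_d(k)-\Psi_d(k-1)$. Since $|\gamma_d|\le P$, these numbers are positive and nondecreasing in $k$. With $\lambda=2^RP\Lambda^3$, our instance consists of the $m=(R+1)Q=\Theta(D^2)$ frequencies
\[
f_{d,k}=\lambda2^{R-d}+\delta_{d,k}.
\]

\begin{lemma}\label{lem:embedding}
For all large $K$, the optimal cost of this instance satisfies $\mu\equiv\tau_J\pmod\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, it suffices to consider tight vectors. Define $\Gamma_d(h)=\lambda2^{R-d}h+\lambda2^{R+h_0-h}$. The cost of a tight vector $(h_{d,k})$ is
\begin{equation}\label{eq:lagrange}
\sum_{d,k}\Gamma_d(h_{d,k})-\lambda2^{R+h_0}+\sum_{d,k}\delta_{d,k}h_{d,k}.
\end{equation}
We have $\Gamma_d(h)-\Gamma_d(h-1)=\lambda2^{R-d}(1-2^{h_0+d-h})$. So $\Gamma_d$ attains its minimum at $h_0+d-1$ and at $h_0+d$, and it is larger by at least $\lambda/2$ at every other integer. The last sum in~\eqref{eq:lagrange} is nonnegative and at most $m\sum_d\Psi_d(Q_d)=O(D^5)\,2^RP$. This is less than $\lambda/2$ for large $K$.

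Call a vector \emph{regular} if $h_{d,k}\in\{h_0+d-1,h_0+d\}$ for all $d$ and $k$. Let $u_d$ be the number of indices $k$ with $h_{d,k}=h_0+d$. Since $\sum_dQ_d2^{1-d}=2Q=2^{h_0}+2D$, a regular vector satisfies
\[
\sum_{d,k}2^{-h_{d,k}}=2^{-h_0}\Bigl(2^{h_0}+2D-\sum_du_d2^{-d}\Bigr).
\]
It is therefore tight exactly when $u$ is a selection. In particular, regular tight vectors exist, and by the previous paragraph every optimal vector is regular.

For a fixed selection $u$, it is best to give the longer codewords to the indices $k\le u_d$. Since $\Psi_d(0)=0$, the last sum in~\eqref{eq:lagrange} then equals
\[
\sum_d(h_0+d-1)\Psi_d(Q_d)+\sum_d\Psi_d(u_d).
\]
Each $\Psi_d(Q_d)$ is a multiple of $P$, because $Q_d$ is even. The first two terms of~\eqref{eq:lagrange} are the same for all regular vectors and are multiples of $P$. Thus $\mu$ is congruent modulo $P$ to the least cost of a selection. Lemmas~\ref{lem:selection} and~\ref{lem:energy} finish the proof.
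\end{proof}

It remains to use pointer chasing to decide the cycle problem.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that such an algorithm exists. Choose a constant $0<\eta<1$ with $2\epsilon(1+\eta)<1$, and let $J=\lfloor\eta\log K\rfloor$. Then $m=\Theta(K^{2+2\eta})$, so the machines need $O(K^{1-\delta})$ bits for a constant $\delta>0$. Also, $\log n\le2R+O(\log^2K)$ and $m\ge R^2/2$, so $\log n\le3\sqrt m$ for large $K$.

Each frequency has the form
\[
f_{d,k}=\lambda2^{R-d}+(2k-1+d)\,2^{R+1-d}P+\bigl(\gamma_d(k)-\gamma_d(k-1)\bigr).
\]
This is a sum of three terms $\alpha2^r$, with a description of $O(\log^2K)$ bits. It depends only on $\tau_0$ and on at most two entries of $\pi$, at fixed locations. So the instance can be written down in $O(1)$ rounds, in this form or in binary. We obtain $\mu\bmod\Lambda$ from the last $O(\log K)$ bits of $\mu$, or from an optimal length vector by one summation modulo $\Lambda$.

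By Lemma~\ref{lem:embedding}, running the algorithm for all starts $\tau_0$ in parallel computes the table of the $J$-fold iterate $\pi^J$ in $o(\log\log K)$ rounds, with polynomially many machines. If the algorithm is randomized, we run $O(\log K)$ copies per start and take the majority. This makes the error probability polynomially small.

Now take an instance of the cycle problem on $N$ vertices. Number its $K=2N$ oriented edges from $1$ to $K$, and fix a vertex $v_0$. Let $\pi$ map $(u,v)$ to $0$ if $v=v_0$, and otherwise to $(v,w)$, where $w$ is the neighbor of $v$ other than $u$. Let $\pi(0)=0$. This table can be computed in $O(1)$ rounds by sorting. For any $M\ge N$, the graph is a single cycle if and only if $\pi^M$ is identically zero.

Replace $\pi$ by $\pi^J$, and repeat this $\lceil\log N/\log J\rceil=O(\log N/\log\log N)$ times. We obtain such a power $\pi^M$ in $o(\log N)$ rounds in total, which contradicts Conjecture~\ref{conj:cycles}.
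\end{proof}

\end{document}
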